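\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Optimal Scenario Generation]{Optimal Scenario Generation for Heavy-tailed Chance Constrained Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study chance constrained programs with $d$ decision variables, a convex constraint function and heavy-tailed risk factors. Blanchet, Zhang and Zwart obtained a constant-factor approximation from a number of conditional scenarios that stays bounded as the risk level $\delta$ vanishes. We improve the factor to $1+\eps$ and determine the sample complexity, up to constants depending only on the tail index. At confidence $1-\beta$, a near-optimal direction takes $\Theta((d+\log(1/\beta))/\eps)$ adaptively generated scenarios. A feasible near-optimal solution takes $\Theta(M(d/\eps+\log(1/\beta)/\eps^2))$ draws from a fixed conditional event of probability $M\delta$. The results hold for every positive tail index, and the algorithm solves no non-convex subproblem.
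\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the chance constrained problem
\begin{equation}\label{ccp}\tag{$\mathrm{CCP}_\delta$}
\begin{array}{ll}
\mbox{minimize} & c^\top x\\
\mbox{subject to} & \PP(\phi(x,L)>0)\le\delta,\\
& x\in X,
\end{array}
\end{equation}
for a small risk level $\delta$. The risk factors $L$ form a random vector in $\R^{d_l}$. The function $\phi:\R^d\times\R^{d_l}\to\R$ is convex in $x$ and Borel in its second argument. The set $X\subseteq\R^d$, $d\ge2$, is a closed convex cone with non-empty interior, and $c^\top x>0$ on $X\setminus\{0\}$. We write $v_\delta$ for the optimal value. One may think of $x$ as a vector of reserves or capacities, which must grow as $\delta\to0$.

Chance constrained problems are NP-hard in general \citep{LAN}. Three lines of work bear on the regime of small $\delta$: a) scenario methods; b) asymptotic analysis; c) adaptive importance sampling.

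Methods of type a) enforce the constraint on sampled values of $L$. The basic version \citep{CC} needs at least order $1/\delta$ samples. Reductions for light and Weibull-type tails are given by \citet{NS} and \citet{CDLS}. For regularly varying tails, \citet{BZZ} sample from an event $C_\delta$ of probability $M\delta$ that contains all relevant violations. Their main theorem shows that $O(M(d\log(2M)+\log(1/\beta)))$ scenarios give a feasible solution of cost at most $\Lambda v_\delta$ with probability $1-2\beta$. The constant $\Lambda$ comes from a compactness argument, and it can be as large as a multiple of $(d/\beta)^{1/\kappa}$ for tail index $\kappa$ (Proposition \ref{prop-gap}). One can reduce the gap by allowing some sampled constraints to fail \citep{LA,CG}. Choosing them optimally is a combinatorial problem, however, and the standard sample bounds multiply the dimension by $\eps^{-2}$.

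Work of type b) explains the gap. For linear constraints with heavy tails, \citet{BJZ} show that the rescaled problem has a convex limit, that the conditional value-at-risk (CVaR) approximation loses a constant factor, and that the scenario solution stays random in the limit. They conclude that the scenario approach has to be modified in order to be both feasible and asymptotically optimal. \citet{DM} obtain scaling laws for general constraints, including growing decisions. They show that a line search along the CVaR solution restores asymptotic optimality, and they extrapolate Pareto efficient decisions from data. Our separation of direction and scale follows their idea. To our knowledge, these works do not determine how many samples a $(1+\eps)$-approximation requires.

Methods of type c) adapt the sampler to the current decision, see \citet{HJLF}. For light tails, \citet{LM} bound the sample complexity of such a method when it is started at a safe decision.

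The main contribution of this paper is a $(1+\eps)$-approximation of \eqref{ccp} with optimal sample complexity (Theorems \ref{thm-main} and \ref{thm-lower}). The algorithm works with
\[
O_\kappa\Big(\frac{d+\log(1/\beta)}{\eps}\Big)
\]
scenarios. This number does not depend on $\delta$, $M$, $d_l$, $\phi$ or $X$. If the scenarios must be extracted from samples of $C_\delta$, the total number of draws, including those that make the output feasible, is
\[
O_\kappa\Big(M\Big(\frac d\eps+\frac{\log(1/\beta)}{\eps^2}\Big)\Big).
\]
No algorithm improves on either bound by more than a factor depending on $\kappa$. We need only one-dimensional regular variation along rays, and the mean may be infinite. We also prove a bound that holds at every $\delta$ without regular variation (Theorem \ref{thm-free}). It covers light tails at the price of a factor $\log(1/\eps)$.

The results have three limitations. The constants depending on $\kappa$ are large and have not been optimized. The threshold $\delta_0$ in Theorem \ref{thm-main} is not explicit, as in \citet{BZZ}. Finally, we do not treat problems whose decisions shrink to zero, such as the portfolio models in \citet{BZZ} and \citet{BJZ}.

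Section \ref{sec-example} gives a running example and Section \ref{sec-review} describes the sampling models. Section \ref{sec-idea} reduces the problem to a convex learning problem. The algorithm and its guarantees are in Section \ref{sec-alg}, and the assumptions are checked in Section \ref{sec-verify}. Except for that of Lemma \ref{lem-gibbs}, proofs are collected in Appendix \ref{sec-proofs}.

\textbf{Notations:} $V_x=\{l:\phi(x,l)>0\}$ is the violation event at $x$, and $p(x)=\PP(L\in V_x)$. The set $B=\{x\in X:c^\top x=1\}$ of directions is compact and convex. We write $s_+=\max(s,0)$, $\log_+s=(\log s)_+$, $\|\cdot\|$ for the Euclidean norm, and $\KL$ for relative entropy. Constants in $O_\kappa(\cdot)$ depend only on $\kappa$. Integrals over a convex set use Lebesgue measure on its affine hull.

\section{Running Example}\label{sec-example}

In the minimal salvage fund problem of \citet{BZZ}, $d$ firms incur losses $L\in\R^d_+$ and settle them through a non-negative matrix $Q$ with row sums below one. Firm $i$ can absorb a deficit $m_i\ge0$. We look for the cheapest allocation $x\in X=\R^d_+$, with $c=\mathbf 1$, that prevents all bankruptcies with probability $1-\delta$. By Lemma 8 of that paper,
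\begin{equation}\label{eq-fund}
\phi(x,l)=\max_{i\le d}\big(l_i-(Ax)_i-m_i\big),\qquad A=(I-Q^\top)^{-1}.
\end{equation}
For independent Pareto losses their event $C_\delta$ has $M\approx d$. Their program then has order $d^2\log d$ scenarios at fixed confidence. Ours has order $d/\eps$.

\section{Review of Conditional Scenario Generation}\label{sec-review}

\citet{BZZ} construct an event $C_\delta$ and a set $O_\delta$ containing the feasible region. They minimize $c^\top x$ over $O_\delta$ subject to $\phi(x,L^{(i)})\le0$ for
\begin{equation}\label{eq-old}
N'\ge 2M\log(1/\beta)+2d+2dM\log(2M)
\end{equation}
independent samples of $(L\mid L\in C_\delta)$. We consider their form of access to $L$, together with an adaptive one.

\begin{enumerate}[leftmargin=2.5em]
\item[(F)] \emph{Fixed event.} We can sample $(L\mid L\in C_\delta)$, where $C_\delta\supseteq V_x$ for every feasible $x$. The number $M=\PP(L\in C_\delta)/\delta$ is known.
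\item[(A)] \emph{Adaptive events.} We can sample $(L\mid L\in V_x)$ for any $x\in\inte X$. We know a number $b_\delta$ such that $b_\delta/v_\delta$ stays bounded away from $0$ and $\infty$ as $\delta\to0$.
\end{enumerate}
Property 1 of \citet{BZZ} gives (F) with bounded $M$. Plain Monte Carlo is the case $M=1/\delta$. Model (A) needs no construction of $O_\delta$ or $C_\delta$. In the running example, it asks for samples from the complement of a box.

By a \emph{scenario} we mean a sample that is retained and used as a function of the decision. In model (F) there are further \emph{draws}, each of which is examined along a single ray and then discarded.

\section{General Algorithmic Idea}\label{sec-idea}

With heavy tails, a program that must satisfy every scenario pays for the largest one. We instead measure how far a decision falls short in each scenario, on a bounded scale. The results of this section show that this measure is convex, that it ranks directions correctly, and that it can be minimized from few samples.

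\subsection{Directions and Scales}

\begin{assumption}\label{as-vanish}
For every $x\in\inte X$, $p(ax)\to0$ as $a\to\infty$.
\end{assumption}

For $x\in\inte X$, let
\[
T(x,l)=\inf\{a>0:\phi(ax,l)\le0\}
\]
be the multiple of $x$ needed to withstand $l$. In the running example, $T(x,l)=\max_i(l_i-m_i)_+/(Ax)_i$.

\begin{lemma}\label{lem-T}
Under Assumption \ref{as-vanish}, the following hold for all $l$ outside a null set of the law of $L$.
\begin{enumerate}[label=\alph*)]
\item If $u,z\in X$ and $\phi(u,l)\le0$, then $\phi(u+z,l)\le0$.
\item For $x\in\inte X$, $z\in X$ and $a>0$, we have $T(x+z,l)\le T(x,l)<\infty$ and $T(ax,l)=T(x,l)/a$. Moreover, $l\in V_{ax}$ if and only if $T(x,l)>a$.
\item If $\phi(0,l)\le0$, then $T(\cdot,l)\equiv0$. Otherwise $T(\cdot,l)$ is positive and $1/T(\cdot,l)$ is concave on $\inte X$.
\end{enumerate}
\end{lemma}

We ignore the null set from now on. Fix $x^\circ\in B\cap\inte X$ and $\eta\in(0,1)$, and put
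\[
K=(1-\eta)B+\eta x^\circ .
\]
Choose $\varrho>0$ so that $X$ contains the closed ball of radius $\varrho$ around each point of $K$. For $x,x'\in K$ we then have $(1+\|x-x'\|/\varrho)x-x'\in X$, and hence
\begin{equation}\label{eq-lip}
T(x,l)\le(1+\|x-x'\|/\varrho)\,T(x',l).
\end{equation}

Let $\delta<p(0)$, and define the quantile
\[
q(x)=q_\delta(x)=\min\{a\ge0:\PP(T(x,L)>a)\le\delta\}>0 .
\]
The point $ax$ is feasible exactly when $a\ge q(x)$. So $q(x)$ is the cost of the cheapest feasible point in the direction $x\in K$. The function $q$ inherits monotonicity, homogeneity and \eqref{eq-lip} from $T$.

Throughout, $y=y_\delta$ denotes a minimizer of $q$ over $K$. If $u\in B$ and $au$ is feasible, then so is $\frac a{1-\eta}((1-\eta)u+\eta x^\circ)$, by Lemma \ref{lem-T}a). Therefore
\begin{equation}\label{eq-shrink}
v_\delta\le q(y)\le v_\delta/(1-\eta).
\end{equation}
By \eqref{eq-lip}, $q/v_\delta$ is bounded on $K$, uniformly in $\delta$.

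\subsection{A Convex Surrogate}

The next assumption is our heavy-tail condition. It implies Assumption \ref{as-vanish} and $p(0)>0$.

\begin{assumption}\label{as-rv}
There is $\kappa\in(0,\infty)$ such that, for every $x\in\inte X$, the function $a\mapsto p(ax)$ is positive and $p(asx)/p(ax)\to s^{-\kappa}$ as $a\to\infty$, for all $s>0$.
\end{assumption}

Define the \emph{shortfall} at budget $a$, and its mean square, by
\[
\xi_a(x,l)=\Big(1-\frac a{T(x,l)}\Big)_+,\qquad R_a(x)=\E\,\xi_a(x,L)^2,
\]
with $\xi_a=0$ when $T=0$. By Lemma \ref{lem-T}c), $\xi_a(\cdot,l)$ is convex and continuous with values in $[0,1]$. Thus $R_a$ is convex, although $q$ need not be.

\begin{lemma}\label{lem-rv}
Let Assumption \ref{as-rv} hold, let $D>1$, and put $\omega=2/((\kappa+1)(\kappa+2))$. As $\delta\to0$, uniformly in $x\in K$ and $a\in[v_\delta/D,Dv_\delta]$,
\[
p(ax)=(1+o(1))\,\delta\Big(\frac{q(x)}a\Big)^\kappa,\qquad
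R_a(x)=(1+o(1))\,\omega\delta\Big(\frac{q(x)}a\Big)^\kappa .
\]
\end{lemma}

It therefore suffices to minimize $R_a$. Taking $a=q(x)$ also shows that $M\ge1/2$ in model (F) when $\delta$ is small.

We minimize $R_a$ by drawing one point from a Gibbs distribution. The next lemma uses the localization idea of PAC-Bayesian analysis \citep{Cat}. See \citet{Meh} and \citet{PZ} for related fast rates.

\begin{lemma}\label{lem-gibbs}
Let $K'\subset\R^d$ be compact and convex. Let $\xi(x,l)\in[0,1]$ be convex and continuous in $x\in K'$ and Borel in $l$. Let $L_1,\dots,L_n$ be i.i.d., and put $R(x)=\E\,\xi(x,L_1)^2$. Given the sample, draw $\hat x$ from the density on $K'$ proportional to $\exp(-\frac18\sum_i\xi(x,L_i)^2)$. Then, for every $u>0$,
\[
\PP\Big(R(\hat x)>\min_{K'}R+\frac{64(d+u)}n\Big)\le e^{-u}.
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem-gibbs}}

Let $x^*$ minimize $R$, and put $\Delta=R-R(x^*)$ and $W(x,l)=\xi(x,l)^2-\xi(x^*,l)^2$. Abbreviate $\xi=\xi(x,L_1)$ and $\xi_*=\xi(x^*,L_1)$. Convexity gives $\E\xi_*^2\le\E(\xi_*+t(\xi-\xi_*))^2$ for $t\in[0,1]$, so $\E\xi_*(\xi-\xi_*)\ge0$. Hence $\E(\xi-\xi_*)^2\le\Delta(x)$ and $\E W^2\le4\Delta(x)$.

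Put $S(x)=\frac18\sum_iW(x,L_i)$. Since $e^s\le1+s+s^2$ for $|s|\le1$,
\[
\E e^{-S(x)}\le e^{-n\Delta(x)/16},\qquad \E e^{S(x)}\le e^{3n\Delta(x)/16}.
\]
Let $\hat Z=\int_{K'}e^{-S}$ and $Z(t)=\int_{K'}e^{-tn\Delta}$. The density of $\hat x$ is $e^{-S}/\hat Z$, so
\[
\E\big[\hat Ze^{n\Delta(\hat x)/32}\big]=\int_{K'}e^{n\Delta/32}\,\E e^{-S}\le Z(1/32).
\]
By Cauchy--Schwarz, $Z(3/16)^2\le\hat Z\int_{K'}e^{S-3n\Delta/8}$. Dividing by $\hat Z$ and taking expectations gives $\E[1/\hat Z]\le1/Z(3/16)$.

Since $\Delta$ is convex, $\Delta(x^*+(x-x^*)/6)\le\Delta(x)/6$. A change of variables gives $Z(3/16)\ge6^{-d}Z(1/32)$. Using Cauchy--Schwarz again,
\[
\E e^{n\Delta(\hat x)/64}\le\Big(\E\big[\hat Ze^{n\Delta(\hat x)/32}\big]\,\E[1/\hat Z]\Big)^{1/2}\le6^{d/2}\le e^d .
\]
Markov's inequality finishes the proof. \qed

\section{Constructing the Solution and Summary of the Algorithm}\label{sec-alg}

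The algorithm first finds a direction whose cost is within a factor of optimal that depends only on $\kappa$. It then reduces the error geometrically, and finally chooses the scale.

\subsection{Warm Start}

The first stage adapts the universal portfolio of \citet{Cov}. Each scenario is generated against the current direction, and weight moves to the directions that withstand it more cheaply.

\begin{algo}[Warm start]\label{alg-warm}
For $t=1,\dots,N$:
\begin{enumerate}
\item Let $x_t$ be the barycenter of the density on $K$ proportional to $\prod_{i<t}f_i$.
\item Generate a scenario $L_t$. In model (A), sample $(L\mid L\in V_{b_\delta x_t})$. In model (F), make $\lceil3M\rceil$ draws and keep one that maximizes $T(x_t,\cdot)$.
\item Put $f_t(x)=\frac12\big(1+T(x_t,L_t)/T(x,L_t)\big)$, or $f_t\equiv1$ if $T(\cdot,L_t)\equiv0$.
\end{enumerate}
Return $\bar x=\frac1N\sum_tx_t$.
\end{algo}

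The following is Cover's inequality for concave factors. It is proved by the volume argument of \citet{BK}.

\begin{lemma}\label{lem-cover}
Under Assumption \ref{as-vanish}, however the $L_t$ are generated, $\prod_{t\le N}f_t(y)\le\binom{N+d-1}{d-1}$.
\end{lemma}

\begin{lemma}\label{lem-warm}
Let Assumption \ref{as-rv} hold and put $\Lambda_0=2^{12}\,50^{1/\kappa}$. In either model, for all small $\delta$ and all $N\ge d$, we have $q(\bar x)\le4\Lambda_0\,q(y)$ with probability at least $1-e^{-N/32}$.
\end{lemma}

\subsection{Calibration and Refinement}

In model (F) we estimate scales by an order statistic. Given $x\in K$, $\tau\in(0,1]$ and draws $L_1,\dots,L_n$, put
\[
\hat q(x)=\min\big\{a\ge0:\#\{i:T(x,L_i)>a\}\le e^{-\kappa\tau/2}n/M\big\}.
\]

\begin{lemma}\label{lem-cal}
Let Assumption \ref{as-rv} hold. There is $k_\kappa$, depending only on $\kappa$, with the following property. Fix $\tau\in(0,1]$. For all small $\delta$, all $x\in K$ and all $u\ge1$, the choice $n=\lceil k_\kappa Mu/\tau^2\rceil$ gives $q(x)\le\hat q(x)\le e^\tau q(x)$ with probability at least $1-e^{-u}$.
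\end{lemma}

We denote this estimate by $\hat q_{\tau,u}(x)$.

Refinement rests on two facts about the set $(z+K)/2$. It contains $(z+y)/2$, where the surrogate error is at most half of that at $z$. Also, every point of it has zero shortfall at budget $2a$ outside the single event $V_{az}$. So $V_{az}$ can take the role of $C_\delta$ for one round.

\begin{algo}[Adaptive scenario generation]\label{alg-main}
Given $\eps$, $\beta$ and $\kappa$, put $\eta=1-e^{-\eps/8}$ and $G=(4\Lambda_0)^\kappa$. Let $J$ be the least integer with $G(3/4)^J\le\kappa\eps/4$. For $1\le j\le J$ put
\[
\theta_j=\tfrac1{12}\big(\tfrac34\big)^{j-1},\qquad u_j=\log\frac{16}\beta+J-j,\qquad n_j=\Big\lceil\frac{2^{\kappa+6}(d+u_j)}{\omega\theta_j}\Big\rceil .
\]
\begin{enumerate}
\item Obtain $z_0$ from Algorithm \ref{alg-warm} with $N=N_0:=d+\lceil32\log(4/\beta)\rceil$.
\item For $j=1,\dots,J$:
\begin{enumerate}
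\item In model (A), put $a_j=b_\delta$ and sample $n_j$ scenarios from $(L\mid L\in V_{a_jz_{j-1}})$.

\noindent In model (F), put $a_j=\hat q_{1,u_j}(z_{j-1})$. Make $\lceil4e^\kappa Mn_j\rceil$ new draws and keep the first $n_j$ that lie in $V_{a_jz_{j-1}}$. Declare failure if $a_j=0$ or there are too few.
\item With these scenarios $L_1,\dots,L_{n_j}$, draw $z_j$ from the density on $(z_{j-1}+K)/2$ proportional to $\exp\big(-\frac18\sum_i\xi_{2a_j}(x,L_i)^2\big)$.
\end{enumerate}
\item Return $z_J$. In model (F), also return $\hat x=\hat q_{\eps/8,\log(4/\beta)}(z_J)\,z_J$, using new draws.
\end{enumerate}
\end{algo}

\subsection{Approximation Guarantee}

\begin{theorem}\label{thm-main}
Let Assumption \ref{as-rv} hold and let $\eps\in(0,1]$. There is $\delta_0>0$ such that the following hold for all $\delta<\delta_0$ and $\beta\in(0,1/4]$.
\begin{enumerate}
\item In either model, Algorithm \ref{alg-main} uses $O_\kappa((d+\log(1/\beta))/\eps)$ scenarios. With probability at least $1-\beta$, the feasible point $q(z_J)z_J$ has cost at most $(1+\eps)v_\delta$.
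\item In model (F), it makes $O_\kappa(M(d/\eps+\log(1/\beta)/\eps^2))$ draws in total, and
\[
\PP\big(\hat x\text{ is feasible for \eqref{ccp} and }c^\top\hat x\le(1+\eps)v_\delta\big)\ge1-\beta .
\]
\end{enumerate}
The threshold $\delta_0$ does not depend on $C_\delta$ or $M$.
\end{theorem}

\begin{remark}
All densities in Algorithms \ref{alg-warm} and \ref{alg-main} are log-concave, and the oscillation of their logarithms is bounded uniformly in $\delta$. Given a membership oracle for $B$ and values of $T$, barycenters and samples can be approximated in randomized polynomial time \citep{LV}. We state the results for exact operations, but the proofs tolerate errors. A total variation error in a sample adds to $\beta$. If each $x_t\in K$ is within $\varrho/N$ of the barycenter, then by \eqref{eq-lip} the bound of Lemma \ref{lem-cover} grows by a factor of at most $e$. For $N\ge d+1$ it is still at most $4^N$, which is all that Lemma \ref{lem-warm} uses.
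\end{remark}

\subsection{Matching Lower Bounds}

\begin{theorem}\label{thm-lower}
For each $\kappa>0$ there is $c_\kappa>0$ with the following property. Let $d\ge2$, $0<\eps\le1/648$, $0<\beta\le1/4$ and $M\ge2\cdot4^\kappa$. There are $X$, $c$, $\phi$ and a finite family of multivariate regularly varying laws satisfying Assumption \ref{as-rv}, such that the following hold for every $\delta<1/M$.
\begin{enumerate}
\item Suppose an algorithm takes $N$ samples of $L$, each conditioned on an adaptively chosen Borel set of positive probability. Suppose that, under each law, it returns $z\in B$ with $q(z)\le(1+\eps)v_\delta$ with probability at least $1-\beta$. Then $N\ge c_\kappa(d+\log(1/\beta))/\eps$, even if the algorithm is told $v_\delta$.
\item There is one event $C_\delta$ that satisfies (F), with this $M$, for all the laws. Suppose an algorithm makes $n$ draws from it and, under each law, returns a feasible point of cost at most $(1+\eps)v_\delta$ with probability at least $1-\beta$. Then $n\ge c_\kappa M(d/\eps+\log(1/\beta)/\eps^2)$.
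\end{enumerate}
\end{theorem}

The same construction shows that a sharper analysis of the conditional scenario program could not give Theorem \ref{thm-main}.

\begin{proposition}\label{prop-gap}
Let $\kappa,d,\beta,M$ be as in Theorem \ref{thm-lower}. There is an instance satisfying Assumption \ref{as-rv} and (F) with the following property. For every $\delta<1/M$ and every $N'$ satisfying \eqref{eq-old}, with probability greater than $2\beta$, each $x\in X$ that meets all $N'$ sampled constraints has $c^\top x\ge\frac12(d/(2\beta))^{1/\kappa}v_\delta$.
\end{proposition}

\subsection{A Guarantee without Regular Variation}

Algorithm \ref{alg-warm} is effective on its own if one can sample the worst $\delta$-fraction of outcomes in a given direction. Let $\PP_x$ be the law whose density with respect to the law of $L$ is $1/\delta$ on $\{T(x,\cdot)>q(x)\}$, constant on $\{T(x,\cdot)=q(x)\}$, and zero elsewhere. This density is at most $1/\delta$. Let
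\[
H_\delta(x)=\delta^{-1}\,\E\log_+\big(T(x,L)/q_\delta(x)\big)
\]
be the population version of the estimator of \citet{Hill}.

\begin{theorem}\label{thm-free}
Let Assumption \ref{as-vanish} hold, and suppose that $\E\log_+T(x^\circ,L)<\infty$. Run Algorithm \ref{alg-warm} with $L_t\sim\PP_{x_t}$. For every $\delta\in(0,p(0))$ and every $N\ge1$,
\[
\E\log\frac{q(\bar x)}{v_\delta}\le\frac2N\log\binom{N+d-1}{d-1}+\log\frac1{1-\eta}+\Big(\sup_KH_\delta-\inf_KH_\delta\Big).
\]
The last term vanishes as $\delta\to0$ if, for some $\gamma\ge0$ and every $x\in K$, the function $\delta\mapsto q_\delta(x)$ is regularly varying at $0$ with index $-\gamma$.
\end{theorem}

In that case $O((d/\eps)\log(2/\eps))$ scenarios give expected logarithmic error at most $\eps$ for small $\delta$, with an absolute constant. Heavy tails have $\gamma=1/\kappa$. The case $\gamma=0$ includes the running example with exponential, Weibull or lognormal losses.

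\section{Verifying the Assumptions in Examples}\label{sec-verify}

Put $\bar F(t)=\PP(\|L\|>t)$. Recall that $L$ is multivariate regularly varying with index $\alpha>0$ if $\PP(L/t\in\cdot)/\bar F(t)$ converges weakly on each set $\{\|l\|\ge s\}$, $s>0$, to a non-zero measure $\mu$ that is homogeneous of degree $-\alpha$.

\subsection{Minimal Salvage Fund}

\begin{proposition}\label{prop-fund}
If $L\in\R^d_+$ is multivariate regularly varying with index $\alpha$, then \eqref{eq-fund} satisfies Assumption \ref{as-rv} with $\kappa=\alpha$.
\end{proposition}

\subsection{General Scaling Model}

\begin{proposition}\label{prop-scaling}
Let $L$ be multivariate regularly varying. Let $h,r$ be positive functions with $h(a)\to\infty$. Suppose that, for each $x\ne0$, $\phi(ax,h(a)l)/r(a)\to\phi_{\lim}(x,l)$ locally uniformly in $l\ne0$, where $\phi_{\lim}$ is finite and continuous in $l$. Suppose also that:
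\begin{enumerate}[label=\alph*)]
\item for $\mu$-almost every $l$, some $x\in X\setminus\{0\}$ has $\phi_{\lim}(x,l)<0$;
\item every ray in $\inte X$ contains a point $x$ such that $\mu(\phi_{\lim}(x,\cdot)>0)>0$ and, for some $s_0>0$ and all large $a$, $V_{ax}\subseteq\{\|l\|>s_0h(a)\}$.
\end{enumerate}
Then Assumption \ref{as-rv} holds.
\end{proposition}

This is the setting of Theorem 4 of \citet{BZZ}, with $X$ the closed cone generated by their level set $\Pi$. The convergence is their Assumption 5. Condition a) follows from their Slater condition on the sampled region, and from their upper bound $\Psi_+$ outside it. Condition b) holds on $\Pi$ by their Assumption 3 and the hypothesis of their Lemma 2, which is their sufficient condition for Property 2. Our standing requirement that $c^\top x>0$ on all of $X\setminus\{0\}$ is slightly stronger than their Assumption 4.

\appendix
\section{Proofs of Technical Results}\label{sec-proofs}

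\subsection{Proofs for Section \ref{sec-idea}}

\begin{proof}[Proof of Lemma \ref{lem-T}]
The set $S_l=\{u\in X:\phi(u,l)\le0\}$ is closed and convex. For $x\in\inte X$ we have $\PP(nx\in S_L)\to1$, so almost surely $nx\in S_L$ for infinitely many integers $n$. Fix $l$ such that this holds for all $x$ in a countable dense subset of $\inte X$. In particular, $S_l\ne\emptyset$.

For such an $x$ and $u\in S_l$, the point $(1-1/n)u+(1/n)nx$ lies in $S_l$ infinitely often. Hence $u+x\in S_l$, and a) follows by density.

For any $x\in\inte X$ and $u\in S_l$, we have $ax-u\in X$ when $a$ is large. By a), the set $\{a\ge0:ax\in S_l\}$ is therefore a non-empty closed half-line, namely $[T(x,l),\infty)$. Together with a), this gives b). It also shows that $T(x,l)=0$ exactly when $0\in S_l$.

If $0\notin S_l$, put $\rho=1/T(\cdot,l)$. The point $(x+x')/(\rho(x)+\rho(x'))$ is a convex combination of $x/\rho(x)$ and $x'/\rho(x')$, both of which lie in $S_l$. So $\rho(x+x')\ge\rho(x)+\rho(x')$. As $\rho$ is positively homogeneous, it is concave.
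\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-rv}]
For $x,x'\in\inte X$ there is $\lambda\ge1$ with $\lambda x-x'\in X$ and $\lambda x'-x\in X$. One can take $\lambda\to1$ as $x'\to x$. By Lemma \ref{lem-T}a),
\begin{equation}\label{eq-sandwich}
p(\lambda ax)\le p(ax')\le p(ax/\lambda)\qquad\text{for all }a>0 .
\end{equation}
Let $x_n\to x$ in $K$, $s_n\to s>0$ and $a_n\to\infty$. By \eqref{eq-sandwich} and monotonicity, for every $\lambda>1$ the limit points of $p(a_ns_nx_n)/p(a_nx_n)$ lie between $(\lambda^3s)^{-\kappa}$ and $(s/\lambda^3)^{-\kappa}$. Hence $p(asx)/p(ax)\to s^{-\kappa}$ uniformly for $x\in K$ and $s$ in compact subsets of $(0,\infty)$.

Since $p(ax^\circ)>0$ for all $a$, \eqref{eq-lip} shows that $q_\delta\to\infty$ uniformly on $K$. For each $\lambda>1$ we have $p(q(x)x)\le\delta<p(q(x)x/\lambda)$. Therefore $p(q(x)x)/\delta\to1$ uniformly on $K$. The ratio $a/q(x)$ stays in a compact subset of $(0,\infty)$, and the first claim follows.

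For $t\in(0,1)$, we have $\xi_a(x,l)>1-t$ if and only if $T(x,l)>a/t$. Thus
\[
\frac{R_a(x)}{p(ax)}=\int_0^12(1-t)\frac{p(ax/t)}{p(ax)}\,dt\longrightarrow\int_0^12(1-t)t^\kappa\,dt=\omega .
\]
The convergence is uniform, because the integrand is at most $2$ and converges uniformly for $t$ bounded away from $0$.
\end{proof}

\subsection{Proofs for Section \ref{sec-alg}}

\begin{proof}[Proof of Lemma \ref{lem-cover}]
Each $f_t$ is positive and concave, and $f_t(x_t)=1$. By Jensen's inequality, $\int_K\prod_{i\le t}f_i\le\int_K\prod_{i<t}f_i$. So the average of $\prod_{t\le N}f_t$ over $K$ is at most $1$.

For $x\in K$ let $s(x)=\min\{s\ge0:x\in y+s(K-y)\}$. Concavity and positivity give $f_t(x)\ge(1-s(x))f_t(y)$. If $x$ is uniform on $K$, then $s(x)$ has distribution function $s^{d-1}$ on $[0,1]$. Hence
\[
1\ge\prod_{t\le N}f_t(y)\int_0^1(1-s)^N(d-1)s^{d-2}\,ds=\binom{N+d-1}{d-1}^{-1}\prod_{t\le N}f_t(y).\qedhere
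\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-warm}]
Call step $t$ \emph{bad} if $q(x_t)>\Lambda_0q(y)$. Call it a \emph{hit} if $T(x_t,L_t)\ge2^{12}T(y,L_t)>0$. At a bad step, $(2^{12}q(y)/q(x_t))^\kappa\le1/50$. We first show that, given the past, a bad step is a hit with probability at least $3/4$. The $o(1)$ terms below come from Lemma \ref{lem-rv} and are uniform in $x_t$.

In model (A) we have $T(x_t,L_t)>b_\delta$. The probability that $T(y,L_t)>2^{-12}b_\delta$ is at most
\[
p(2^{-12}b_\delta y)/p(b_\delta x_t)\le(1+o(1))/50<1/4 .
\]

In model (F) there are $m=\lceil3M\rceil\le5M$ draws. Since $V_{q(x_t)x_t}\subseteq C_\delta$, the probability that no draw has $T(x_t,\cdot)>q(x_t)$ is at most
\[
\exp\big(-m\,p(q(x_t)x_t)/(M\delta)\big)\le e^{-3+o(1)}<1/8 .
\]
The probability that some draw has $T(y,\cdot)>2^{-12}q(x_t)$ is at most
\[
m\,p(2^{-12}q(x_t)y)/(M\delta)\le(5+o(1))/50<1/8 .
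\]
If neither event occurs, the step is a hit.

Let $N_h$ and $N_b$ count the hits and the bad steps. We have $f_t(y)\ge1/2$ always, and $f_t(y)\ge2^{11}$ at a hit. Lemma \ref{lem-cover} gives $2^{12N_h-N}\le4^N$, so $N_h\le N/4$. By the Azuma--Hoeffding inequality, $N_h\ge\frac34N_b-N/8$ with probability at least $1-e^{-N/32}$. On this event $N_b\le N/2$.

Let $x'$ be the average of the $x_t$ over the steps that are not bad. Convexity of $R_{v_\delta}$ and Lemma \ref{lem-rv} give $q(x')\le(1+o(1))\Lambda_0q(y)\le2\Lambda_0q(y)$. Since $N_b\le N/2$, we have $\bar x-x'/2\in X$. Therefore $q(\bar x)\le2q(x')\le4\Lambda_0q(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cal}]
Put $n_*=e^{-\kappa\tau/2}n/M$. For $a\ge q(x)$ we have $V_{ax}\subseteq C_\delta$, so the count $\#\{i:T(x,L_i)>a\}$ is binomial with mean $np(ax)/(M\delta)$. By Lemma \ref{lem-rv}, for small $\delta$ this mean is at least $e^{\kappa\tau/4}n_*$ at $a=q(x)$, and at most $e^{-\kappa\tau/4}n_*$ at $a=e^\tau q(x)$.

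By Chernoff's bounds, the first count exceeds $n_*$ and the second does not, except with probability at most
\[
2\exp\big(-\tfrac12(1-e^{-\kappa\tau/4})^2n_*\big)\le2\exp\big(-\tfrac12(1-e^{-\kappa/4})^2e^{-\kappa/2}\tau^2n/M\big).
\]
With $k_\kappa=4e^{\kappa/2}(1-e^{-\kappa/4})^{-2}$, this is at most $2e^{-2u}\le e^{-u}$. The count is non-increasing in $a$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $F(x)=(q(x)/q(y))^\kappa$. On $K$, this function is at least $1$ and is bounded uniformly in $\delta$. By Lemma \ref{lem-warm}, $F(z_0)\le G$ except with probability $\beta/4$.

Consider round $j$, conditionally on the past, and write $z=z_{j-1}$ and $a=a_j$. In model (F), Lemma \ref{lem-cal} gives $q(z)\le a\le e\,q(z)$ except with probability $e^{-u_j}$. In that case $V_{az}\subseteq C_\delta$, and each draw lies in $V_{az}$ with probability $p(az)/(M\delta)\ge e^{-\kappa}/(2M)$. The expected number of such draws is at least $2n_j$. So there are too few with probability at most $e^{-n_j/4}\le e^{-u_j}$. Given that there are enough, the retained draws are i.i.d.\ with law $(L\mid L\in V_{az})$. Thus, in both models, we have $n_j$ scenarios from this law, and $a/v_\delta$ lies in a fixed compact subset of $(0,\infty)$.

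For $x\in(z+K)/2$ we have $x-z/2\in X$, so $T(x,l)\le2T(z,l)$. Hence $\xi_{2a}(x,\cdot)$ vanishes outside $V_{az}$, and
\[
\E\big[\xi_{2a}(x,L)^2\mid L\in V_{az}\big]=R_{2a}(x)/p(az).
\]
Apply Lemma \ref{lem-gibbs}, compare with the point $(z+y)/2$, and use the convexity of $R_{2a}$. Except with probability $e^{-u_j}$,
\[
R_{2a}(z_j)\le\frac{R_{2a}(z)+R_{2a}(y)}2+\frac{64(d+u_j)}{n_j}\,p(az).
\]
Divide by $\omega\delta(q(y)/(2a))^\kappa$. By Lemma \ref{lem-rv} and the choice of $n_j$,
\begin{equation}\label{eq-rec}
F(z_j)-1\le\tfrac12\big(F(z_{j-1})-1\big)+\theta_jF(z_{j-1})+o(1).
\end{equation}
The $o(1)$ term is uniform in $z_{j-1}$, $z_j$ and $a$, and it does not depend on $\beta$ or $C_\delta$.

Put $g_j=G(3/4)^j$, and take $\delta$ so small that this term is at most $g_J/12$. Note that $\theta_j\le\min(1,g_{j-1})/12$. If $F(z_{j-1})-1\le g_{j-1}$, then \eqref{eq-rec} gives
\[
F(z_j)-1\le\big(\tfrac12+\tfrac2{12}+\tfrac1{12}\big)g_{j-1}=g_j .
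\]
By induction, $F(z_J)\le1+\kappa\eps/4\le e^{\kappa\eps/4}$. With \eqref{eq-shrink}, this yields $q(z_J)\le e^{3\eps/8}v_\delta$.

In model (F), the final estimate lies in $[q(z_J),e^{\eps/8}q(z_J)]$ except with probability $\beta/4$. Then $\hat x$ is feasible and costs at most $e^{\eps/2}v_\delta\le(1+\eps)v_\delta$. The total probability of failure is at most $\beta/2+3\sum_je^{-u_j}\le\beta$.

It remains to count samples. Since $(4/3)^J=O_\kappa(1/\eps)$,
\[
N_0+\sum_{j\le J}n_j\le N_0+O_\kappa(1/\eps)\sum_{i\ge0}\big(\tfrac34\big)^i\big(d+\log(16/\beta)+i\big)=O_\kappa\Big(\frac{d+\log(1/\beta)}\eps\Big).
\]
In model (F), the warm start makes at most $5MN_0$ draws and round $j$ makes $O_\kappa(Mn_j)$. The last step makes $O_\kappa(M\log(1/\beta)/\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
We use the standard reduction to testing, see \citet[Chapter 2]{Tsy}. If an event has probabilities $s$ and $t$ under two laws $P$ and $P'$, the data processing inequality gives
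\begin{equation}\label{eq-test}
\KL(P\|P')+\KL(P'\|P)\ge(s-t)\log\frac{s(1-t)}{t(1-s)} .
\end{equation}

\emph{The instances.} Take $d_l=d+1$, $c=\mathbf 1$,
\[
X=\{x\in\R^d_+:x_i\le2x_j\text{ for all }i,j\},\qquad\phi(x,l)=\max_{i\le d}(l_i-x_i).
\]
Fix $\nu\in B$ and $w\in[2^\kappa/M,1/2]$, and put $Z=\sum_i\nu_i^{\kappa+1}$. Let $L=Y\mathbf e_I$, where $\mathbf e_i$ is the $i$-th unit vector, $Y$ and $I$ are independent, and
\[
\PP(Y>s)=s^{-\kappa}\ \ (s\ge1),\qquad\PP(I=i)=w\nu_i^{\kappa+1}/Z\ \ (i\le d),\qquad\PP(I=d+1)=1-w .
\]
Then $L$ is multivariate regularly varying. Also $p(x)=\sum_{i\le d}\PP(I=i)\min(1,x_i^{-\kappa})$, so Assumption \ref{as-rv} holds.

The event $C_\delta=\{\|l\|>(M\delta)^{-1/\kappa}\}$ has probability $M\delta$. A feasible $x$ satisfies $w\min(1,(2\min_ix_i)^{-\kappa})\le\delta<w$. Hence $\min_ix_i\ge\frac12(w/\delta)^{1/\kappa}\ge(M\delta)^{-1/\kappa}>1$, and $V_x\subseteq C_\delta$. So (F) holds.

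For any $z\in B$, the least feasible multiple $q(z)$ satisfies
\[
q(z)^\kappa=\frac w{Z\delta}\sum_i\nu_i(\nu_i/z_i)^\kappa\ge\frac w{Z\delta}\,e^{\kappa\KL(\nu\|z)}
\]
by Jensen's inequality, with equality at $z=\nu$. Thus $v_\delta=(w/(Z\delta))^{1/\kappa}$. By Pinsker's inequality,
\begin{equation}\label{eq-pinsker}
q(z)\le(1+\eps)v_\delta\quad\Longrightarrow\quad\|z-\nu\|_1\le\sqrt{2\eps}.
\end{equation}

\emph{Finding the direction.} Let $w=2^\kappa/M$, $k=\lfloor d/2\rfloor\ge d/3$ and $\theta=6\sqrt{2\eps}\le1/3$. For $\sigma\in\{-1,1\}^k$ put
\[
\nu_{2j-1}=(1+\theta\sigma_j)/d,\qquad\nu_{2j}=(1-\theta\sigma_j)/d,
\]
with $\nu_d=1/d$ if $d$ is odd. Then $\nu\in B$, and neither $Z$ nor $v_\delta$ depends on $\sigma$.

Given the output $z$, let $\hat\sigma_j$ be the sign of $z_{2j-1}-z_{2j}$, with ties resolved as $+1$. Each wrong sign contributes at least $2\theta/d$ to $\|z-\nu\|_1$. By \eqref{eq-pinsker}, success implies the event $\mathcal E$ that at most $k/4$ signs are wrong.

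For two values of $\sigma$, the log-likelihood ratio of $L$ is bounded in absolute value by $(\kappa+1)\log\frac{1+\theta}{1-\theta}\le3(\kappa+1)\theta$. After conditioning on any set, it still ranges over an interval of length $6(\kappa+1)\theta$. Hoeffding's lemma, applied to its negative, bounds the relative entropy by one eighth of the squared length. This bound is $\iota:=324(\kappa+1)^2\eps$.

Let $P$ be the joint law of a uniform $\sigma$ and a run of the algorithm on instance $\sigma$. Let $P'$ be the joint law of a uniform $\sigma$ and an independent run on a fixed instance $\sigma^0$. By the chain rule, both relative entropies are at most $N\iota$. We have $P(\mathcal E)\ge1-\beta\ge3/4$. By symmetry and Hoeffding's inequality, $P'(\mathcal E)\le\min(1/2,e^{-k/8})$. So \eqref{eq-test} gives
\[
2N\iota\ge\frac14\Big(\frac k8+\log\frac3{8\beta}\Big)\ge\frac{d+\log(1/\beta)}{96}.
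\]
This proves the first statement.

For a draw from $C_\delta$, the law of the pair $(Y,\mathbf 1\{I\le d\})$ does not depend on $\sigma$, and $\PP(I\le d)=w$. So the relative entropy per draw is at most $w\iota$. The same argument, applied to the direction of the output, shows that $n$ is at least a multiple of $M(d+\log(1/\beta))/\eps$, with a constant depending only on $\kappa$.

\emph{Finding the scale.} Add to the family the law with $\sigma=\sigma^0$ and $w'=(1+2\eps)^\kappa w\le1/2$. Its optimal value is $(1+2\eps)v_\delta$. So the event that the output costs at most $(1+\eps)v_\delta$ has probability at least $1-\beta$ under $w$, and at most $\beta$ under $w'$.

The relative entropy per draw is that between Bernoulli laws with means $w$ and $w'$. In either order it is at most $2(w'-w)^2/w=O_\kappa(\eps^2/M)$. The right side of \eqref{eq-test} is at least $\log(3/(4\beta))\ge\frac12\log(1/\beta)$. Hence $n$ is at least a multiple of $M\log(1/\beta)/\eps^2$. The two bounds on $n$ together give the second statement.
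\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-gap}]
Use the instance above with $\nu$ uniform, so that $v_\delta=d(w/\delta)^{1/\kappa}$. Put $s=(d/(2\beta))^{1/\kappa}$. A draw from $C_\delta$ has $I\le d$ and $Y>s(w/\delta)^{1/\kappa}$ with probability $s^{-\kappa}/M$. Since $N'\ge2dM$, some draw does so with probability at least $1-e^{-4\beta}>2\beta$. If $x\in X$ meets the corresponding constraint, then all its coordinates are at least $Y/2$. Hence $c^\top x\ge sv_\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
Write $\E_x$ for expectation under $\PP_x$, and put
\[
\Gamma(x)=\E_x\log T(x,L)=\log q(x)+H_\delta(x).
\]
This is the CVaR of $\log T(x,L)$ in the sense of \citet{RU}. By \eqref{eq-lip}, all expectations below are finite. Since the density of $\PP_x$ is at most $1/\delta$, for $x,x'\in K$ we have
\begin{equation}\label{eq-dual}
\E_x\log T(x',L)\le\log q(x')+\E_x\log_+\frac{T(x',L)}{q(x')}\le\Gamma(x').
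\end{equation}
Thus $\Gamma(x')=\max_{x\in K}\E_x\log T(x',L)$, which is convex by Lemma \ref{lem-T}c).

By the inequality of arithmetic and geometric means, $2\log f_t(y)\ge\log T(x_t,L_t)-\log T(y,L_t)$. By \eqref{eq-dual}, the conditional mean of the right side is at least $\Gamma(x_t)-\Gamma(y)$. Lemma \ref{lem-cover} and convexity now give
\[
\E\,\Gamma(\bar x)-\Gamma(y)\le\frac2N\log\binom{N+d-1}{d-1}.
\]
Together with \eqref{eq-shrink}, this proves the bound.

For the last claim, note that $H_\delta(x)=\int_0^1\log(q_{\delta u}(x)/q_\delta(x))\,du$. For fixed $x$ the integrand tends to $\gamma\log(1/u)$. By Potter's bounds \citep[Theorem 1.5.6]{BGT}, it lies between $0$ and $\log2+(\gamma+1)\log(1/u)$ for small $\delta$. Hence $H_\delta(x)\to\gamma$. By \eqref{eq-lip}, every $H_\delta$ is $(2/\varrho)$-Lipschitz on $K$, so the convergence is uniform.
\end{proof}

\subsection{Proofs for Section \ref{sec-verify}}

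\begin{proof}[Proof of Proposition \ref{prop-fund}]
The matrix $A=\sum_{n\ge0}(Q^\top)^n$ is non-negative with positive diagonal. So $Ax$ has positive entries when $x\in\inte X$. The function $l\mapsto\max_i|l_i|/(Ax)_i$ is then a norm, and its value at $L$ has a regularly varying tail with index $\alpha$. Since $T(x,L)$ differs from this value by a bounded amount, its tail is regularly varying with the same index.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-scaling}]
Condition b) implies Assumption \ref{as-vanish}, so Lemma \ref{lem-T} and \eqref{eq-sandwich} apply.

The function $\phi_{\lim}(\cdot,l)$ is convex on $X\setminus\{0\}$, hence continuous on $\inte X$. If it takes a negative value, its zeros in $\inte X$ lie on the boundary of a convex set, and so they form a Lebesgue null set. By a) and Fubini's theorem, almost every $x'\in\inte X$ satisfies $\mu(\phi_{\lim}(x',\cdot)=0)=0$. Call such points \emph{regular}.

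Fix $x$ and $s_0$ as in b), and put
\[
\Phi(x')=\mu\{l:\|l\|\ge s_0,\ \phi_{\lim}(x',l)>0\}<\infty .
\]
By b), $\Phi(x)>0$. By Fatou's lemma, $\Phi>0$ near $x$. For $x'\in x+X$ we have $V_{ax'}\subseteq V_{ax}$ up to a null set, so only $\|L\|>s_0h(a)$ contributes to $p(ax')$. If $x'$ is also regular, weak convergence and the locally uniform convergence to $\phi_{\lim}$ give
\[
p(ax')/\bar F(h(a))\to\Phi(x').
\]

By Fubini's theorem, there are regular points $x'\in x+\inte X$, arbitrarily close to $x$, such that $sx'$ is regular for almost every $s>1$. For such $x'$, the ratio $p(asx')/p(ax')$ has a positive finite limit for almost every $s$ in some interval $(1,s_1)$. A positive measurable function whose ratios have positive finite limits on a set of $s$ of positive measure is regularly varying \citep[Theorem 1.4.1]{BGT}. So $a\mapsto p(ax')$ is regularly varying.

Its index is $\lim_a\log p(ax')/\log a$. By \eqref{eq-sandwich}, this limit is the same number $-\kappa\le0$ at all interior points. Letting $x'\to x$ in \eqref{eq-sandwich} shows that $a\mapsto p(ax)$ is positive and regularly varying with index $-\kappa$. By b), this covers every ray in $\inte X$.

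It remains to show that $\kappa>0$. By a), the open sets $\{l:\phi_{\lim}(u,l)<0\}$, $u\in X\setminus\{0\}$, cover $\mu$-almost every $l$, and countably many of them have the same union. So there are $u_1,\dots,u_k$ such that the closed set
\[
E=\{l:\|l\|\ge s_0,\ \phi_{\lim}(u_i,l)\ge0\text{ for all }i\}
\]
has $\mu(E)\le\Phi(x)/2$. Choose $s>1$ with $sx-u_i\in X$ for all $i$. Up to a null set, $V_{asx}\subseteq V_{ax}\cap\bigcap_iV_{au_i}$. The portmanteau theorem and locally uniform convergence give
\[
\limsup_{a\to\infty}\frac{p(asx)}{\bar F(h(a))}\le\mu(E),\qquad\liminf_{a\to\infty}\frac{p(ax)}{\bar F(h(a))}\ge\Phi(x).
\]
Hence $s^{-\kappa}\le1/2$, and so $\kappa>0$.
\end{proof}

\end{document}
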